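\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\dghp}{d_{\mathrm{GHP}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\textbf{A short proof of the invariance principle\\ for decorated stable trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\'enizergues, Stef\'ansson and Stufler showed that random trees whose vertices
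are replaced by random metric spaces converge, after rescaling, to decorated
$\alpha$-stable trees. We give a short proof of their invariance principle in the
Gromov--Hausdorff--Prokhorov topology. We view a decorated tree as a closed subset
of the product of its decorations, and deduce compactness of the limit from the
discrete hypotheses by Fatou's lemma. No self-similar or line-breaking description
of the limit is needed, and three assumptions of the original theorem are not used.
\end{abstract}

\section{Introduction}

A \emph{decorated tree} is made by placing a compact metric space, called a
\emph{decoration}, at each vertex of a tree, and attaching each decoration to that
of its parent. In the \emph{discrete case} the tree is a finite random plane tree
$T_n$, whose rescaled \L{}ukasiewicz path approaches an $\alpha$-stable excursion,
with $\alpha\in(1,2)$. The decoration of a vertex with $m$ children, with
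distances divided by $m^\gamma$, approaches a random space $\cB$ as $m$ grows. In
the \emph{continuous case} the tree is the $\alpha$-stable tree, and a branchpoint
of width $\Delta$ receives a copy of $\cB$ with distances multiplied by
$\Delta^\gamma$.

The invariance principle of S\'enizergues, Stef\'ansson and Stufler
\cite[Theorem~5.1]{SSS} says that the discrete objects converge to the continuous
one. We reprove it in full, including the measures and the compactness of the
limit, as Theorem~\ref{th:main} below. As in \cite{SSS}, we keep finitely many
large decorations and show that the others are negligible. The argument becomes
shorter in three places.

\begin{itemize}
\item \emph{Small decorations in the limit.} In \cite{SSS}, their negligibility
(Lemma~4.1 there) is derived in Section~6, by building a second, self-similar
space from Poisson--Dirichlet weights and Mittag-Leffler Markov chains and
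identifying its law with the help of \cite{GHS,Sen}. We observe that the discrete
version of this estimate is a hypothesis of the theorem, and that it passes to the
limit by Fatou's lemma. This replaces the whole of that construction.

\item \emph{Distances.} We give each point one coordinate in each decoration, so
that the distance is a sum over coordinates. Discarding the small decorations is
then a coordinate projection. There is no almost isometry to construct, and no
case distinction according to ancestral relations.

\item \emph{Measures.} All the projected spaces lie in one finite product. Their
measures, which are treated in outline in \cite{SSS}, converge there by a direct
computation.
\end{itemize}

\begin{remark}
The theorem in \cite{SSS} also assumes that $\gamma>\alpha-1$, that $\diam(\cB)$
has a finite moment of some order $p>\alpha/\gamma$ (condition D2), and that the
rescaled expected masses of the decorations converge (condition D3). Our proof
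uses none of these, although assumptions of this kind remain relevant for checking
the other hypotheses in a given model. The remaining results of \cite{SSS}, such
as the Hausdorff dimension and the criterion for compactness in terms of $\cB$
alone, are separate statements which we neither use nor reprove.
\end{remark}

\subsection{Relations to other work}

The model, the hypotheses, the shuffling of gluing points and the plan of coupling
the largest decorations all come from \cite{SSS}, whose numbering we quote from
the arXiv version of May 2022. That paper generalizes the invariance principle of
Curien and Kortchemski \cite{CK} for looptrees, where the decorations are circles.
Stufler \cite{Stu} has recently applied it to block-weighted planar maps.

Representing random trees in $\ell^1$ goes back to Aldous \cite{Ald}. For spaces
glued along the Ulam--Harris tree, $\ell^1$ embeddings and convergence criteria
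were developed by S\'enizergues \cite{Sen} and by Angtuncio Hern\'andez and Clancy
\cite{AC}. In those criteria too, the limit inherits compactness from uniform
bounds on the approximating spaces. They do not apply directly here, because a
branchpoint of the stable tree has infinitely many branchpoints among its
ancestors. We use only their notion of convergence for marked spaces. The path
properties in Lemma~\ref{l:exc} are classical in nature, see for instance
\cite{Kor}, and we include a proof.

\subsection{Outline}

Section~\ref{s:prelim} collects the background. Sections~\ref{s:disc}
and~\ref{s:cont} describe the discrete and the continuous decorated trees in
coordinates. Section~\ref{s:inv} contains the theorem and its proof.

\subsection*{Notation}

Limits are taken as $n\to\infty$ unless stated otherwise, and \emph{eventually}
means for all large $n$. We write $|T|$ for the number of vertices of a tree $T$,
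$d^+(v)$ for the number of children of a vertex $v$, and $vi$ for its $i$-th
child.

\section{Preliminaries}\label{s:prelim}

\subsection{Plane trees}

List the vertices of a finite plane tree $T$ as $v_1<\dots<v_{|T|}$ in depth-first
order. We write $v\prec w$ if $v$ is a strict ancestor of $w$, and $v\preceq w$ if
equality is allowed. The \L{}ukasiewicz path of $T$ is
$W_i=\sum_{l\le i}(d^+(v_l)-1)$, for $0\le i\le|T|$. It encodes the genealogy as
follows (see \cite[Section~1.1]{LG}): for $i<j$,
\begin{equation}\label{eq:luk}
v_i\prec v_j\quad\Longleftrightarrow\quad \min_{i\le l<j}W_l\ \ge\ W_{i-1},
\end{equation}
and in that case $v_j$ lies in the subtree of the child of $v_i$ with index
$1+W_i-\min_{i\le l<j}W_l$.

\subsection{The stable excursion}

Let $\xi$ be the $\alpha$-stable L\'evy process with no negative jumps and
$\mathbb{E}[e^{-\lambda\xi_t}]=e^{t\lambda^\alpha}$. Let $X$ be its normalized
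excursion, which is obtained by rescaling to unit length the excursion of $\xi$
above its running infimum that straddles time $1$, see \cite{Cha} and
\cite[Chapter~VIII]{Ber}. Put $\Delta_t=X_t-X_{t-}$ and
$I_s^t=\inf_{[s,t]}X$. The set $\Bb$ of jump times is dense in $[0,1]$ and the
jumps have distinct sizes. We list $\Bb$ as $t_1,t_2,\dots$ by decreasing size of
the jump.

Write $s\preceq t$ if $s\le t$ and $X_{s-}\le I_s^t$, and $s\prec t$ if moreover
$s\ne t$. Then
\begin{equation}\label{eq:same}
v<w\preceq t\quad\Longrightarrow\quad I_v^t=I_v^w,
\end{equation}
because $I_w^t\ge X_{w-}\ge I_v^w$. For $v\in\Bb$, the times $t\succeq v$ form the
interval $[v,e(v)]$, where $e(v)=\inf\{t>v: X_t<X_{v-}\}$. Set
\[
O_v=\{t\in(v,e(v)) : X_{t-}>I_v^t\}.
\]
This set is open, since $t\mapsto X_{t-}$ is lower semicontinuous and
$t\mapsto I_v^t$ is continuous. Its components play the role of the subtrees above
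$v$.

\begin{lemma}\label{l:exc}
Almost surely, the following holds for every $v\in\Bb$.
\begin{enumerate}
\item[(i)] The set $O_v$ contains Lebesgue-almost every point of $(v,e(v)]$, and
every jump time in this interval.
\item[(ii)] The function $t\mapsto I_v^t$ is constant on each component of $O_v$.
These constants are distinct, and all exceed $X_{v-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is invariant under scaling and concerns only the jump at $v$ and the
path on $[v,e(v)]$, so it suffices to prove it for $\xi$ in place of $X$. The
jump times of $\xi$ are exhausted by countably many stopping times; let $v$ be one
of them. By scaling and Blumenthal's zero--one law, $\xi$ takes both signs
immediately after time $0$.

Let $A=\{t>v:\xi_{t-}=I_v^t\}$. The running infimum is constant on any interval
that avoids $A$. For fixed $u>0$, the strong Markov property and time reversal
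give $\P(v+u\in A)=\P(\sup_{[0,u]}\xi=0)=0$, so $A$ is Lebesgue-null. As $A$ is
predictable, the compensation formula shows that it contains no jump time.

If $S$ is a stopping time with $S\in A$, we therefore have $\xi_S=I_v^S$, and the
strong Markov property gives $I_v^t<I_v^S$ for all $t>S$. Take for $S$ the first
time in $A$ after $v+u$, for each rational $u>0$. We see that the running infimum
decreases strictly just after each component of $O_v$, so the constants are
distinct. Finally, take for $S$ the first time $t$ with $I_v^t=\xi_{v-}$. We get
$e(v)=S$. Hence $e(v)$ is not a jump time, and $I_v^t>\xi_{v-}$ for $t<e(v)$.
\end{proof}

We denote the components of $O_v$ by $J_{v,1},J_{v,2},\dots$, by decreasing length
and from left to right in case of ties. There are infinitely many, because
$t\mapsto I_v^t$ is continuous and not constant. By the lemma, the closure
$\overline{J_{v,j}}$ is a whole level set of this function.

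\subsection{The Gromov--Hausdorff--Prokhorov topology}

Consider two rooted compact metric spaces carrying finite Borel measures. Their
distance $\dghp$ is the infimum, over isometric embeddings into a common space, of
the sum of the Hausdorff distance, the Prokhorov distance and the distance between
the roots. For spaces with two measures we add a second Prokhorov term. For
\emph{marked} spaces, which carry sequences of points $(y_j)_{j\ge1}$ and
$(y_j')_{j\ge1}$, we add $\sum_j2^{-j}\min(1,d(y_j,y'_j))$.

Each version is a separable metric on isometry classes, so Skorokhod's
representation theorem \cite[Theorem~6.7]{Bil} applies. A sequence converges if
and only if its terms and the limit can be embedded in one compact space so that
the sets converge in the Hausdorff sense, the measures converge weakly, and the
root and each mark converge. See \cite{Khe,Mie,Sen} for these standard facts.

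The following bound is immediate from the definition. Let $K$ be a compact subset
of a metric space, and let $\pi$ be a continuous map from $K$ into that space
which fixes the root and moves each point by at most $r$. If $\nu'\le\nu$ are
finite measures on $K$ whose masses differ by $q$, then
\begin{equation}\label{eq:move}
\dghp\big((K,\nu),(\pi(K),\pi_*\nu')\big)\le 2r+q.
\end{equation}

\section{Construction in the discrete}\label{s:disc}

A decoration of size $m\ge0$ consists of a compact metric space $(B,d)$, an
internal root $\rho\in B$, external roots $\ell(1),\dots,\ell(m)\in B$ and a
finite Borel measure $\nu$. The roots need not be distinct. Fix a random
decoration $(\tilde B_m,\tilde d_m,\tilde\rho_m,\tilde\ell_m,\tilde\nu_m)$ of each
size $m$, and a sequence $(T_n)$ of random finite plane trees. Given $T_n$, each
vertex $v$ independently receives a copy $(B_v,d_v,\rho_v,\ell_v,\nu_v)$ of the
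decoration of size $d^+(v)$. The decorated tree $(T_n^\dec,d_n^\dec)$ is the metric
gluing of these spaces in which $\ell_v(i)$ is identified with $\rho_{vi}$. It is
rooted at the internal root of the root decoration, and it carries the measure
$\nu_n^\dec=\sum_v\nu_v$.

For distinct vertices $v$ and $w$, put
\[
Z_v^w=\begin{cases}\ell_v(i)&\text{if } vi\preceq w,\\
\rho_v&\text{if $v$ is not an ancestor of $w$.}\end{cases}
\]
A point $x\in B_w$ is given the coordinates $Z_w^x=x$ and $Z_v^x=Z_v^w$ for
$v\neq w$. The distance between two points is the sum of the distances travelled
in the decorations that lie between them, that is,
\begin{equation}\label{eq:sum}
d_n^\dec(x,y)=\sum_{v\in T_n}d_v(Z_v^x,Z_v^y).
\end{equation}
Indeed, in any other decoration the two coordinates agree. We may thus identify
$T_n^\dec$ with a subset of $\prod_vB_v$, equipped with the sum metric and rooted
at $(\rho_v)_v$. Every point $z$ of this subset satisfies
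\begin{equation}\label{eq:closed}
\text{for all } v<w:\qquad z_w=\rho_w\quad\text{or}\quad z_v=Z_v^w .
\end{equation}
To see this, note that $z_w\ne\rho_w$ forces $z$ to come from some $B_u$ with
$w\preceq u$, and then $Z_v^u=Z_v^w$ for $v<w$.

\subsection{Conditions on the trees and decorations}\label{ss:cond}

Fix $\alpha\in(1,2)$ and $\beta,\gamma>0$. Let
$\mu_m=\frac1m\sum_{j\le m}\delta_{\tilde\ell_m(j)}$, and let
$M_i=\sum_{l\le i}\nu_{v_l}(B_{v_l})$ be the mass of the first $i$ decorations of
$T_n$ in depth-first order. The conditions are labelled as in \cite{SSS}.

\begin{enumerate}
\item[D1)] As $m\to\infty$, the space
$(\tilde B_m,m^{-\gamma}\tilde d_m,\tilde\rho_m,\mu_m,m^{-\beta}\tilde\nu_m)$
converges in distribution to a compact space $(\cB,d,\rho,\mu,\nu)$, where $\mu$
is a probability measure and $\nu$ is a finite measure.

\item[T1)] Reordering siblings, together with their subtrees, preserves the law of
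$T_n$.

\item[T2)] For some $b_n>0$, the paths $X^n_t=b_n^{-1}W_{\lfloor|T_n|t\rfloor}(T_n)$,
$t\in[0,1]$, converge in distribution to $X$ in the Skorokhod topology.

\item[B1)] For every $\epsilon>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\,
\P\Big(\max_{v\in T_n}\sum_{w\preceq v}\diam(B_w)\ind{d^+(w)\le\delta b_n}
>\epsilon b_n^\gamma\Big)=0.
\]

\item[B2)] If $\beta\le\alpha$: for some $a_n>0$, we have
$\sup_{t\in[0,1]}|a_n^{-1}M_{\lfloor|T_n|t\rfloor}-t|\to0$ in probability.

\item[B3)] If $\beta>\alpha$: with $a_n=b_n^\beta$, for every $\epsilon>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\,
\P\Big(\sum_{w\in T_n}\nu_w(B_w)\ind{d^+(w)\le\delta b_n}>\epsilon a_n\Big)=0.
\]
\end{enumerate}
In \cite{SSS}, condition B1 is required uniformly in $n$, which implies the form
above.

\subsection{Shuffling the external roots}

To \emph{shuffle} a decoration is to relabel its external roots by an independent
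uniform permutation. We regard a shuffled decoration of size $m$ as a marked
space, whose marks are its $m$ external roots followed by copies of the internal
root. We mark $(\cB,d,\rho,\nu)$ with points $Y_1,Y_2,\dots$ that are
conditionally i.i.d.\ with law $\mu$.

\begin{lemma}\label{l:shuffle}
(i) Under T1, shuffling all the decorations independently preserves the law of
$T_n^\dec$.

(ii) Under D1, the shuffled decoration of size $m$, with distances divided by
$m^\gamma$ and mass by $m^\beta$, converges in distribution to
$(\cB,d,\rho,\nu,(Y_j)_j)$ as a marked space.
\end{lemma}

\begin{proof}
(i) Reorder the children of each vertex uniformly and independently, carrying
subtrees and decorations along. By T1 the resulting tree has the law of $T_n$, and
given this tree the decorations are independent with the prescribed laws. Gluing
along it amounts to gluing shuffled decorations along $T_n$.

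(ii) The first $j$ marks can be coupled with $j$ independent samples from $\mu_m$
so that they agree with probability at least $1-j^2/m$. Later marks contribute at
most $2^{-j}$ to the distance. We may therefore replace the marks by i.i.d.\
samples from $\mu_m$. By Skorokhod's theorem and conditioning, we may also suppose
that the convergence in D1 is deterministic and takes place in one compact space.
There $\mu_m\to\mu$ weakly, and so
$\mu_m^{\otimes\mathbb N}\to\mu^{\otimes\mathbb N}$ weakly.
\end{proof}

Shuffling does not change $T_n$, the diameters or the masses, so it has no effect
on B1--B3. From now on all decorations are shuffled.

\section{Construction in the continuous}\label{s:cont}

Given $X$, let $(\cB_v,d_v,\rho_v,\nu_v,(Y_{v,j})_j)$, $v\in\Bb$, be independent
copies of the marked space $\cB$. Put $\cB_s=\{s\}$ for $s\in[0,1]\setminus\Bb$.
For $v\in\Bb$ and $s\ne v$, define
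\[
Z_v^s=\begin{cases}Y_{v,j}&\text{if } s\in\overline{J_{v,j}},\\
\rho_v&\text{if there is no such } j.\end{cases}
\]
A point $x\in\cB_s$ has coordinates $Z_v^x=Z_v^s$ for $v\ne s$, and $Z_s^x=x$ if
$s\in\Bb$. The \emph{decorated $\alpha$-stable tree} is the set
\[
\cT_\alpha^\dec=\Big\{Z^x: x\in\bigsqcup_{s\in[0,1]}\cB_s\Big\}
\subset\prod_{v\in\Bb}\cB_v,
\qquad\text{with}\qquad
d(z,z')=\sum_{v\in\Bb}\Delta_v^\gamma\, d_v(z_v,z'_v),
\]
rooted at $(\rho_v)_v$. For now $d$ may take the value $\infty$. The measure
$\upsilon_\beta^\dec$ is the image under $x\mapsto Z^x$ of Lebesgue measure on
$[0,1]\setminus\Bb$ if $\beta\le\alpha$, and of $\sum_{v}\Delta_v^\beta\nu_v$ if
$\beta>\alpha$.

For $s>v$, the point $Z_v^s$ depends on $s$ only through $I_v^s$. Hence
\eqref{eq:same} gives
\begin{equation}\label{eq:cons}
v<w\preceq s\quad\Longrightarrow\quad Z_v^s=Z_v^w .
\end{equation}

\begin{remark}
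This is the space of \cite[Section~4]{SSS}. There the marks of $\cB_v$ are
indexed, up to normalization, by the values $I_v^t$ such that $v\prec s\prec t$
for some $s$. These are the constants of Lemma~\ref{l:exc}(ii). Indeed, by
\eqref{eq:same} such a value is taken on all of $[s,t]$, which meets $O_v$.
Conversely, each $J_{v,j}$ contains a jump time $s$, and $s\prec t$ for $t$
slightly larger than $s$. The distance in \cite{SSS} sums the contributions of the
two ancestral lines down to the most recent common ancestor. It equals $d$,
because by \eqref{eq:cons} the coordinates below that ancestor agree.
\end{remark}

\begin{lemma}\label{l:closed}
The set $\cT_\alpha^\dec$ consists exactly of the points $z\in\prod_v\cB_v$ that
satisfy \eqref{eq:closed}, with $v$ and $w$ ranging over $\Bb$. In particular, it
is compact in the product topology.
\end{lemma}

\begin{proof}
If $z=Z^x$ with $x\in\cB_s$ and $z_w\ne\rho_w$, then $w\preceq s$, so
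\eqref{eq:closed} follows from \eqref{eq:cons}.

Conversely, let $z$ satisfy \eqref{eq:closed}. Put $C=\{w:z_w\ne\rho_w\}$ and
$s=\sup C$, with $\sup\emptyset=0$. For $v<w$ in $C$ we have
$Z_v^w=z_v\ne\rho_v$, so $w\le e(v)$. Thus $v\preceq s$ for all $v\in C$. Now let
$v\in\Bb$. If $v<s$, choose $w\in C$ with $w>v$, and obtain $z_v=Z_v^w=Z_v^s$ from
\eqref{eq:cons}. If $v>s$, then $z_v=\rho_v=Z_v^s$. Hence $z=Z^x$, where $x=z_s$
if $s\in\Bb$ and $x=s$ otherwise. Finally, \eqref{eq:closed} defines a closed
subset of a compact product.
\end{proof}

Given a finite nonempty set $F\subset\Bb$, let $\pi_F$ be the map which resets
each coordinate $v\notin F$ to $\rho_v$. Then
\begin{equation}\label{eq:slices}
\pi_F(\cT_\alpha^\dec)=\bigcup_{w\in F}\{\pi_F(Z^x):x\in\cB_w\}.
\end{equation}
Indeed, given $z\in\cT_\alpha^\dec$, let $w$ be the last element of $F$ with
$z_w\ne\rho_w$, or the first element of $F$ if there is none. By
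\eqref{eq:closed}, $\pi_F(z)=\pi_F(Z^x)$ for $x=z_w$. The same argument proves
\eqref{eq:slices} for $T_n^\dec$, when $F$ is a set of vertices.

\section{Invariance principle}\label{s:inv}

\begin{theorem}\label{th:main}
Assume the conditions of Section~\ref{ss:cond}. Then, almost surely,
$(\cT_\alpha^\dec,d)$ is a compact metric space and $\upsilon_\beta^\dec$ is
finite. Moreover,
\[
\big(T_n^\dec,\ b_n^{-\gamma}d_n^\dec,\ a_n^{-1}\nu_n^\dec\big)\longrightarrow
\big(\cT_\alpha^\dec,\ d,\ \upsilon_\beta^\dec\big)
\]
in distribution, in the rooted Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

\begin{proof}
We construct a coupling in which the convergence holds in probability.

\medskip\noindent
\emph{Step 1, the large vertices.}
By T2 and Skorokhod's theorem we may assume that $X^n\to X$ almost surely. Thus
$X^n\circ\lambda_n\to X$ uniformly, for some time changes $\lambda_n$ that tend
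uniformly to the identity. Since $X^n_1=-1/b_n$, we have $b_n\to\infty$. Give the
$i$-th vertex of $T_n$ the time $\tau(v_i)=i/|T_n|$, and list the vertices as
$v_{n,1},v_{n,2},\dots$ by decreasing outdegree, breaking ties in depth-first
order. The jumps of $X$ have distinct sizes, so for each $k$,
\begin{equation}\label{eq:jumps}
\tau(v_{n,k})=\lambda_n(t_k)\ \text{ eventually},\qquad
d^+(v_{n,k})/b_n\to\Delta_{t_k}.
\end{equation}
In particular $|T_n|\to\infty$.

\medskip\noindent
\emph{Step 2, their subtrees.}
We claim that the children of each $v_{n,k}$ can be numbered, using only $X$ and
$T_n$, so that the following holds whenever $w_n\in T_n$ and $\tau(w_n)\to s$.
\begin{enumerate}
\item[(a)] If $s\notin[t_k,e(t_k)]$, then eventually $w_n\not\succeq v_{n,k}$.
\item[(b)] If $s\in J_{t_k,j}$, then eventually $w_n$ lies in the subtree of child
number $j$ of $v_{n,k}$.
\end{enumerate}
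Write $v=t_k$. For $w>v_{n,k}$, let $h_n(w)$ be the infimum of $X^n$ over
$[\tau(v_{n,k}),\tau(w))$. By \eqref{eq:luk}, $w$ descends from $v_{n,k}$ if and
only if $h_n(w)\ge X^n_{\tau(v_{n,k})-}$, and two descendants lie in the subtree
of the same child if and only if they have the same value of $h_n$. By
\eqref{eq:jumps} and the continuity of $s\mapsto I_v^s$,
\[
X^n_{\tau(v_{n,k})-}\to X_{v-},\qquad\text{and}\qquad
h_n(w_n)\to I_v^s\quad\text{if } s>v .
\]
This proves (a), the case $s<v$ being clear. With Lemma~\ref{l:exc}(ii), it also
shows that $w_n$ eventually descends from $v_{n,k}$ if $s\in O_v$, and that two
sequences whose times converge to points of different components of $O_v$
eventually lie above different children.

Suppose instead that $\tau(w_n)$ and $\tau(w_n')$ converge to points $s,s'$ of the
same component. Take a compact subinterval of that component with $s$ and $s'$ in
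its interior. By lower semicontinuity of $t\mapsto X_{t-}$, the infimum of $X$
over this subinterval is strictly larger than $I_v^s$. So eventually $X^n$ reaches
no new minimum, counted from $\tau(v_{n,k})$, between $\tau(w_n)$ and
$\tau(w_n')$. That is, $h_n(w_n)=h_n(w'_n)$, and the two vertices lie above the
same child.

Now let $c_j$ be the midpoint of $J_{v,j}$. For $j=1,\dots,d^+(v_{n,k})$ in turn,
give the number $j$ to the child whose subtree contains the
$\lceil c_j|T_n|\rceil$-th vertex of $T_n$, if there is such a child and it has no
number yet. Otherwise give it to the first child without a number. For fixed $j$,
the first rule eventually applies to all of $1,\dots,j$, and (b) follows.

\medskip\noindent
\emph{Step 3, their decorations.}
By Skorokhod's theorem, there is a sequence of shuffled decorations, one of each
size, along which the convergence in Lemma~\ref{l:shuffle}(ii) is almost sure.
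Take independent copies of this sequence and its limit, indexed by $k\ge1$ and
independent of $X$ and the trees. Let $\cB_{t_k}$ be the limit of the $k$-th copy,
and let $B_{v_{n,k}}$ be its term of size $d^+(v_{n,k})$. Attach child number $j$
of $v_{n,k}$ at the $j$-th external root. Given $X$ and $T_n$, the decorations are
independent and their external roots are exchangeable, so the numbering has no
effect on the law. Thus $T_n^\dec$ and $\cT_\alpha^\dec$ have the correct laws,
and B1--B3 remain valid.

From now on, distances in $T_n^\dec$ and its decorations are multiplied by
$b_n^{-\gamma}$, and distances in $\cB_v$ by $\Delta_v^\gamma$. By
\eqref{eq:jumps}, almost surely and for each $k$, the spaces $B_{v_{n,k}}$ and
$\cB_{t_k}$ can be embedded in a compact space $E_k$ in which the root and each
mark converge, and
\begin{equation}\label{eq:blocks}
B_{v_{n,k}}\to\cB_{t_k}\ \text{ in the Hausdorff sense},\qquad
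b_n^{-\beta}\nu_{v_{n,k}}\to\Delta_{t_k}^\beta\nu_{t_k}\ \text{ weakly}.
\end{equation}
Suppose that $\tau(w_n)\to s$, where $s\in O_{t_k}$ or $s\notin[t_k,e(t_k)]$. By
Step 2, eventually $w_n\ne v_{n,k}$, and
\begin{equation}\label{eq:coord}
Z_{v_{n,k}}^{w_n}\to Z_{t_k}^s\quad\text{in } E_k .
\end{equation}
By Lemma~\ref{l:exc}(i), this applies to Lebesgue-almost every $s$, and to
$s=t_l$ for every $l\ne k$.

\medskip\noindent
\emph{Step 4, the small decorations and compactness.}
For $N\ge1$, define
\[
r_n^N=\max_{w\in T_n}\sum_{k>N:\ v_{n,k}\preceq w}\diam(B_{v_{n,k}}),\qquad
r^N=\sup_{s\in[0,1]}\sum_{k>N:\ t_k\preceq s}\diam(\cB_{t_k}).
\]
If $\beta\le\alpha$ put $q_n^N=q^N=0$, and if $\beta>\alpha$ put
\[
q_n^N=b_n^{-\beta}\sum_{k>N}\nu_{v_{n,k}}(B_{v_{n,k}}),\qquad
q^N=\sum_{k>N}\Delta_{t_k}^\beta\,\nu_{t_k}(\cB_{t_k}).
\]
Fix $\delta>0$. By \eqref{eq:jumps}, the probability that some $v_{n,k}$ with
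$k>N$ has more than $\delta b_n$ children has limit superior at most
$\P(\Delta_{t_N}\ge\delta)$, which vanishes as $N\to\infty$. Letting
$\delta\to0$ and using B1 and B3, we obtain
\begin{equation}\label{eq:tail}
\lim_{N\to\infty}\limsup_{n\to\infty}\P(r_n^N+q_n^N>\epsilon)=0
\qquad\text{for all }\epsilon>0 .
\end{equation}

This estimate passes to the limit. Fix $s$, and take finitely many indices $k>N$
with $t_k\preceq s$. These times are totally ordered by $\preceq$. By
Lemma~\ref{l:exc}(i) and Step 2(b), the corresponding vertices $v_{n,k}$
eventually lie on one ancestral line, and by \eqref{eq:blocks} the diameters of
their decorations converge. Taking the supremum over such finite sets and over $s$
gives $r^N\le\liminf_nr_n^N$. Likewise $q^N\le\liminf_nq_n^N$, by
\eqref{eq:blocks}. Fatou's lemma now yields
\[
\P(r^N+q^N>\epsilon)\le\liminf_{n\to\infty}\P(r_n^N+q_n^N>\epsilon).
\]
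As $r^N+q^N$ is non-increasing in $N$, it follows from \eqref{eq:tail} that
\begin{equation}\label{eq:taillim}
r^N+q^N\to0\quad\text{almost surely as } N\to\infty .
\end{equation}

In particular $\upsilon_\beta^\dec$ is finite. Write $\pi_N$ for $\pi_F$, with
$F=\{t_1,\dots,t_N\}$ in the continuous case and $F=\{v_{n,1},\dots,v_{n,N}\}$ in
the discrete case. It moves each point of $\cT_\alpha^\dec$ by at most $r^N$, and
each point of $T_n^\dec$ by at most $r_n^N$. So on $\cT_\alpha^\dec$, the distance
$d$ is the uniform limit of the functions $d(\pi_N(\cdot),\pi_N(\cdot))$, which
are finite and continuous for the product topology. By Lemma~\ref{l:closed},
$(\cT_\alpha^\dec,d)$ is a compact metric space.

\medskip\noindent
\emph{Step 5, convergence of the projections.}
Fix $N$, and let $K_n^N=\pi_N(T_n^\dec)$ and $K^N=\pi_N(\cT_\alpha^\dec)$. If
$\beta\le\alpha$, equip them with the images of $a_n^{-1}\nu_n^\dec$ and
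$\upsilon_\beta^\dec$. If $\beta>\alpha$, use the images of
$b_n^{-\beta}\sum_{l\le N}\nu_{v_{n,l}}$ and
$\sum_{l\le N}\Delta_{t_l}^\beta\nu_{t_l}$ instead. We show that
\begin{equation}\label{eq:finite}
\dghp(K_n^N,K^N)\to0\quad\text{in probability}.
\end{equation}
View both spaces as subsets of $E=E_1\times\dots\times E_N$ with the sum metric.
Their roots converge in $E$. By \eqref{eq:slices}, $K_n^N$ is the union over
$l\le N$ of the product sets whose $l$-th factor is $B_{v_{n,l}}$ and whose $k$-th
factor, for $k\ne l$, is the single point $Z_{v_{n,k}}^{v_{n,l}}$. The set $K^N$
has the same description. Every factor converges, by \eqref{eq:blocks} and
\eqref{eq:coord}, so $K_n^N\to K^N$ in the Hausdorff sense.

If $\beta>\alpha$, the measure on $K_n^N$ is a sum of $N$ product measures, the
$l$-th having one factor $b_n^{-\beta}\nu_{v_{n,l}}$ and Dirac masses for the
other factors. It converges weakly to the measure on $K^N$, again by
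\eqref{eq:blocks} and \eqref{eq:coord}.

If $\beta\le\alpha$, we may assume that the convergence in B2 is almost sure,
since it suffices to prove \eqref{eq:finite} along a further subsequence of any
given subsequence. For $s\in(0,1)$, let $w_n(s)$ be the vertex $v_i$ with
$M_{i-1}<sM_{|T_n|}\le M_i$. By B2, $\tau(w_n(s))\to s$ and $M_{|T_n|}/a_n\to1$.
Let $f$ be a continuous function on $E$, and let $f_n(s)$ be the average of
$f\circ\pi_N$ over $B_{w_n(s)}$ with respect to $\nu_{w_n(s)}$. For almost every
$s$, eventually $w_n(s)$ is none of $v_{n,1},\dots,v_{n,N}$. Then $\pi_N$ sends
all of $B_{w_n(s)}$ to a single point, and by \eqref{eq:coord} this point
converges to $\pi_N(Z^s)$. By dominated convergence,
\[
\frac1{a_n}\int f\circ\pi_N\,\mathrm{d}\nu_n^\dec
=\frac{M_{|T_n|}}{a_n}\int_0^1f_n(s)\,\mathrm{d}s
\ \longrightarrow\ \int_0^1f(\pi_N(Z^s))\,\mathrm{d}s
=\int f\circ\pi_N\,\mathrm{d}\upsilon_\beta^\dec .
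\]
This proves \eqref{eq:finite} in both cases.

\medskip\noindent
\emph{Step 6, conclusion.}
By \eqref{eq:move}, we have $\dghp(K^N,\cT_\alpha^\dec)\le2r^N+q^N$. Thus
$\cT_\alpha^\dec$ is the almost sure limit of the $K^N$. It is measurable, since
each $K^N$ is an almost sure limit of the $K_n^N$ along a subsequence. Applying
\eqref{eq:move} also to the rescaled space $T_n^\dec$ gives
\[
\dghp(T_n^\dec,\cT_\alpha^\dec)\le(2r_n^N+q_n^N)+\dghp(K_n^N,K^N)+(2r^N+q^N).
\]
Let $n\to\infty$ and then $N\to\infty$. By \eqref{eq:tail}, \eqref{eq:finite} and
\eqref{eq:taillim}, the left-hand side tends to $0$ in probability.
\end{proof}

\end{document}
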